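\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\res}{{\upharpoonright}}
\title{On $\mathrm{BPI}$ and the Virtual Ramsey Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
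\begin{document}
\begin{abstract}
Blass proved that a permutation model satisfies $\BPI$ exactly when its filter of subgroups has the Ramsey property. Ransom introduced a forcing analogue, the virtual Ramsey property, and proved it sufficient for $\BPI$ in a symmetric extension. He conjectured that it is not necessary, even if one is free to choose the symmetric system. We refute this conjecture: a symmetric extension of a model of $\mathrm{ZFC}$ satisfies $\BPI$ if and only if it is presented by a system with the virtual Ramsey property. We also give a weaker Ramsey condition that characterizes $\BPI$ with no change of system. We then show that the standard system for the Cohen model has the virtual Ramsey property exactly when its index set has size at least $\aleph_\omega$. Finally, we prove a definable form of the Halpern-L\"auchli theorem and use it to show that $\BPI$ holds in towers of generic enumerations of every height, the construction that Pincus used to add dependent choice.
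\end{abstract}
\maketitle

\section{Introduction}
A symmetric extension lies inside a model of $\mathrm{ZFC}$, where every filter extends to an ultrafilter. The Boolean prime ideal theorem ($\BPI$) passes to the smaller model when those ultrafilters can be traded for symmetric ones. Is there a combinatorial condition on the symmetries that says exactly when this can be done?

For permutation models the answer is known. Halpern \cite{Hal64} used Ramsey's theorem to prove $\BPI$ in Mostowski's ordered model, and Blass \cite{Bla86} found a Ramsey property of the filter of subgroups that is both necessary and sufficient. For symmetric extensions, the first result was the theorem of Halpern and L\'evy \cite{HL71} that the Cohen model satisfies $\BPI$, which rests on the Halpern-L\"auchli theorem \cite{HL66}. Stefanovi\'c \cite{Ste23} extended it to the generalized Cohen models $N(I,Q)$.

The closest earlier work is Ransom's \cite{Ran25}. From Harrington's proof of the Halpern-L\"auchli theorem he extracted the \emph{virtual Ramsey property} of a symmetric system, and he proved that it implies $\BPI$. He showed that the standard system for the Cohen model has this property when the index set has size $\beth_\omega$, and lacks it when the index set is countable. The property therefore depends on the presentation. Question 6.14 of \cite{Ran25} asks whether every symmetric extension that satisfies $\BPI$ has \emph{some} presentation with the virtual Ramsey property, and a negative answer is conjectured there.

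Our main results are:
\begin{enumerate}
\item[T1] that a symmetric extension satisfies $\BPI$ if and only if it has a presentation with the virtual Ramsey property (theorem \ref{main});
\item[T2] that a weakening, the local Ramsey property, characterizes $\BPI$ in \emph{every} presentation (corollary \ref{localcor});
\item[T3] that for atomless $Q$, the standard system for $N(I,Q)$ has the virtual Ramsey property once $|I|\geq|Q|^{+\omega}$, and that for the Cohen model the threshold is exactly $\aleph_\omega$ (theorems \ref{upper} and \ref{lower});
\item[T4] that $\BPI$ holds in every tower of generic enumerations over the Cohen model (theorem \ref{towerthm}).
\end{enumerate}

The towers in T4 go back to Pincus \cite{Pin77a}, and were recast as symmetric iterations by Holy and Schilhan \cite{HS25a}. As recounted in \cite{Ran25}, where work on the problem is announced, Pincus conjectured that his model of dependent choice ($\mathrm{DC}$) satisfies $\BPI$. We prove this for the towers as they are presented in section 6. The consistency of $\BPI+\mathrm{DC}+\neg\mathrm{AC}$ is already known from other models, due to Pincus \cite{Pin77b} and, more recently, Zapletal \cite{Zap26}.

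\subsection{Outline}
In section 2, we fix notation and reduce $\BPI$ to a compactness principle for invariant sets. In section 3, we restate that principle as the local Ramsey property, which gives T2.

In section 4, we prove T1. We present the given model by a system whose group consists of the automorphisms of a large linear order. The Erd\H{o}s-Rado theorem and Ramsey's theorem turn a name for a coloring into a consistent theory in the original model, and $\BPI$ in that model supplies the required condition.

In sections 5 and 6, we prove T3 and T4. Their proofs use only section 2. In section 7, we list some questions that remain.

\section{Preliminaries}
\subsection{Symmetric Extensions}
We refer to \cite{Jec73} for background. Throughout, $M$ is a transitive model of $\mathrm{ZFC}$, taken countable so that generic filters exist. A symmetric system $\langle\PP,\G,\F\rangle\in M$ consists of a poset, a group of its automorphisms, and a normal filter of subgroups. Names, groups and cardinals are taken in $M$. We write $\HS$ for the class of hereditarily symmetric names. The system \emph{presents} $N$ if $N=\HS^G$ for some $\PP$-generic $G$.

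We write $H\preceq K$ for the subgroup relation, $\sym(\dot x)$ for the stabilizer of $\dot x$, and $\rng(\dot x)$ for the set of $\dot y$ such that some $\langle p,\dot y\rangle$ belongs to $\dot x$. For a set $X$ of names, $X^\bullet=\{\langle1,\dot x\rangle\mid\dot x\in X\}$. The same notation is used for the canonical names of pairs and sequences.

\begin{definition}
For $K\in\F$, a \emph{$K$-name} is a name $\dot x\in\HS$ with $K\preceq\sym(\dot x)$. Given $G$, a set in $N=\HS^G$ is \emph{$K$-invariant} if it is the value of a $K$-name.
\end{definition}

Check names are $K$-names, and so is the canonical name for any family of $K$-names indexed in $M$.

\begin{lemma}\label{inv}
\begin{enumerate}[label=(\roman*)]
\item For each formula $\varphi(v)$ whose parameters are $K$-names, there is a $K$-name whose value is the unique solution of $\varphi$ in $\HS^G$, for every $G$ for which there is a unique solution. Thus sets definable in $N$ from $K$-invariant sets are $K$-invariant.
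\item If $Y$ is $K$-invariant, then its $K$-invariant subsets can be listed in a $K$-invariant transfinite sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take all pairs $\langle p,\dot y\rangle$, with $\dot y\in\HS$ of name rank below a large enough ordinal, such that $p\Vdash_{\HS}\exists v(\varphi(v)\wedge\dot y\in v)$. For (ii), let $\dot Y$ be a $K$-name for $Y$. A subset of $Y$ with a $K$-name $\dot Z$ also has the $K$-name $\{\langle p,\dot y\rangle\in\PP\times\rng(\dot Y)\mid p\Vdash\dot y\in\dot Z\}$. Enumerate in $M$ the $K$-names contained in $\PP\times\rng(\dot Y)$, and intersect their values with $Y$.
\end{proof}

We need a version for names of Blass' theorem \cite{Bla79} that symmetric extensions have only small violations of choice.

\begin{definition}
A \emph{seed} is a set $X\subseteq\HS$, closed under $\G$, such that for each $\dot z\in\HS$ there is an $\dot x\in X$ with $1\Vdash(\pi\dot x=\dot x\to\pi\dot z=\dot z)$ for all $\pi\in\G$.
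\end{definition}

Seeds exist. Indeed, $\{\langle p,\pi\rangle\mid p\Vdash\pi\dot z=\dot z\}\subseteq\PP\times\G$ takes only a set of values as $\dot z$ varies, so we can choose one name for each value and close under $\G$.

Given a seed $X$, write $A$ for the value of $X^\bullet$. For each $\dot z$, take the first suitable $\dot x$ in a fixed wellordering of $X$, and let
$$\dot f_{\dot z}=\{\langle\pi\dot x,\pi\dot z\rangle^\bullet\mid\pi\in\G\}^\bullet.$$
By the symmetry lemma, this is a $\G$-name for a partial function $f_{\dot z}$ on $A$, with range $\{(\pi\dot z)^G\mid\pi\in\G\}$. Letting $\dot z$ run through $\rng(\dot Y)$ gives the following.

\begin{lemma}\label{cover}
For each $\dot Y\in\HS$, there is a $\G$-name for a sequence $\langle f_\xi\mid\xi<\eta\rangle$ of partial functions on $A$ whose ranges cover the value of $\dot Y$.
\end{lemma}

\subsection{The Virtual Ramsey Property}
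Let $q\in\PP$. Call a nonempty finite set $\delta\subseteq\G$ \emph{$q$-admissible} if the conditions $\pi q$, for $\pi\in\delta$, are mutually compatible, that is, if they have a common extension. Let $q_\delta$ be their meet in the regular open algebra of $\PP$. For $H\preceq\G$, let $H_\delta=\bigcap_{\pi\in\delta}\pi H\pi^{-1}$.

\begin{definition}[Ransom, {\cite[definitions 6.4 and 6.6]{Ran25}}]\label{vrp}
\begin{enumerate}[label=(\roman*)]
\item A condition $r$ is \emph{$H$-reducible} to $q$ if every statement about $\PP$-names fixed by $H$ that is forced by $r$ is also forced by $q$.
\item $H\preceq K$ is a \emph{virtual Ramsey subgroup} of $K$ if for every $\PP$-name $\dot c$ for a function $K/H\to2$ and every $p\in\PP$, there are $q\leq p$ and $i<2$ with the following property. For every $q$-admissible $\delta\subseteq K$, there are $\sigma\in K$ and a condition $r$ such that $r$ is $H_{\sigma\delta}$-reducible to $q_{\sigma\delta}$ and forces $\dot c(\pi H)=i$ for all $\pi\in\sigma\delta$.
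\item The system has the \emph{virtual Ramsey property} if $\F$ has a base of groups $K$ such that every $H\preceq K$ in $\F$ is a virtual Ramsey subgroup of $K$.
\end{enumerate}
\end{definition}

\subsection{Invariant Compactness}
A \emph{theory on $Y$} is a set of propositional formulas whose variables are the members of $Y$. It is \emph{consistent} if each of its finite subsets has a model $\chi:Y\to2$. We write $[y\mapsto i]$ for the literal saying that $y$ has value $i$. Over $\mathrm{ZF}$, $\BPI$ is equivalent to the statement that every consistent theory has a model.

\begin{definition}
Given $G$, let $\BPI_K$ be the statement that every $K$-invariant consistent theory on a $K$-invariant set has a $K$-invariant model.
\end{definition}

An ultrafilter on $A^{<\omega}$ is \emph{fine} if it contains $\{w\mid a\in\rng(w)\}$ for each $a\in A$. The next proof is an argument of Pincus and Blass \cite{Bla79}, with the stabilizers tracked as in \cite[section 3]{Ran25}.

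\begin{lemma}\label{fine}
\begin{enumerate}[label=(\roman*)]
\item Given $K$-names $\dot U,\dot T,\dot Y$, there is a $K$-name $\dot\chi$ such that $\dot\chi^G$ is a model of $\dot T^G$ whenever, in $\HS^G$, $\dot U^G$ is a fine ultrafilter on $A^{<\omega}$ and $\dot T^G$ is a consistent theory on $\dot Y^G$.
\item $\BPI_K$ holds if and only if $N$ has a $K$-invariant fine ultrafilter on $A^{<\omega}$.
\item $N\vDash\BPI$ if and only if $\BPI_K$ holds for some $K\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $\langle f_\xi\rangle$ from lemma \ref{cover}. For $w\in A^{<\omega}$, let $Y_w$ be the set of members of $Y$ of the form $f_\xi(w(k))$, wellordered by the least such pair $\langle\xi,k\rangle$. Define $\chi_w:Y_w\to2$ along this wellordering, always choosing the least value consistent with $T$ and the earlier choices. By fineness, each $y\in Y$ lies in $Y_w$ for $U$-almost all $w$, so we can set $\chi(y)=\lim_U\chi_w(y)$. On any finite set $\chi$ agrees with some $\chi_w$, so $\chi$ is a model of $T$. Now apply lemma \ref{inv}(i).

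(ii) One direction is (i). For the other, the fine ultrafilters are the models of a $\G$-invariant theory on the power set of $A^{<\omega}$. Each finite part of this theory is satisfied by a principal ultrafilter.

(iii) $\BPI$ gives a fine ultrafilter, which is $K$-invariant for some $K$. Conversely, by (ii), $\BPI_K$ implies $\BPI_{H}$ for all $H\preceq K$ in $\F$, and any theory in $N$ is covered by one of these instances.
\end{proof}

The next lemma is Halpern's maximality argument \cite{Hal64}. Its hypothesis is a form of the filter extension property of \cite{Ran25}.

\begin{lemma}\label{step}
Suppose that whenever $T$ is a consistent theory on $Y$, $\emptyset\neq P\subseteq Y$, and $T,Y,P$ are $K$-invariant, there are a nonempty $K$-invariant $R\subseteq P$ and an $i<2$ such that $T\cup\{[y\mapsto i]\mid y\in R\}$ is consistent. Then $\BPI_K$ holds.
\end{lemma}
\begin{proof}
Start with a $K$-invariant consistent theory on $Y$. List the $K$-invariant theories on $Y$ by lemma \ref{inv}(ii), and add each in turn if this preserves consistency. The result $T$ is $K$-invariant, and maximal among $K$-invariant consistent theories. The set $P$ of those $y$ for which $T$ contains neither literal is $K$-invariant, so it is empty by hypothesis. The literals in $T$ then define a $K$-invariant model of $T$.
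\end{proof}

\section{The Local Ramsey Property}
To obtain a property that is equivalent to $\BPI$ in a given system, we make two changes to definition \ref{vrp}. We color the values of the names in an orbit, rather than cosets. We also let the shift $\sigma$ depend on an extension of $q_\delta$.

\begin{definition}
Let $K\in\F$ and $\dot y\in\HS$, and let $\dot c$ be any $\PP$-name for a function from $\{\pi\dot y\mid\pi\in K\}^\bullet$ to $2$. A condition $q$ is \emph{homogeneous} for $\dot y,\dot c$, with color $i$, if for every $q$-admissible $\delta\subseteq K$ and every $s$ that extends $\pi q$ for all $\pi\in\delta$, there are $\sigma\in K$ and $r\leq\sigma s$ with
$$r\Vdash\dot c(\sigma\pi\dot y)=i\quad\text{for all }\pi\in\delta.$$
We say that $K$ has the \emph{local Ramsey property below $p$} if, for all such $\dot y$ and $\dot c$, the homogeneous conditions are dense below $p$.
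\end{definition}

Note that an extension of a homogeneous condition is homogeneous.

\begin{theorem}\label{local}
$K$ has the local Ramsey property below $p$ if and only if $\BPI_K$ holds for every generic $G$ containing $p$.
\end{theorem}
\begin{proof}
Assume the local Ramsey property, and let $p\in G$. We verify the hypothesis of lemma \ref{step} by the search and shift argument of \cite{Ran25}. Take $K$-names $\dot T,\dot Y,\dot P$ for the given sets. By lemma \ref{inv}(i), we may assume that $1$ forces $\dot T$ to be a consistent theory on $\dot Y$ and $\dot P\subseteq\dot Y$. Choose $\dot y\in\HS$ with $\dot y^G\in P$. Since $\PP$ forces choice, there is a name $\dot c$ for a function from $\dot Y\cup\{\pi\dot y\mid\pi\in K\}^\bullet$ to $2$ that restricts to a model of $\dot T$. Take $q\in G$ that forces $\dot y\in\dot P$ and is homogeneous for the restriction of $\dot c$ to the orbit, with color $i$. Then
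$$R=\{(\pi\dot y)^G\mid\pi\in K\wedge\pi q\in G\}$$
is a nonempty $K$-invariant subset of $P$.

Suppose that $T\cup\{[y\mapsto i]\mid y\in R\}$ is inconsistent. Then there are a finite $\delta\subseteq K$ and an $s$, below $\pi q$ for all $\pi\in\delta$, that forces $\dot T\cup\{[\pi\dot y\mapsto i]\mid\pi\in\delta\}$ to be inconsistent. Take $\sigma$ and $r$ from homogeneity. By the symmetry lemma, $\sigma s$ forces $\dot T\cup\{[\sigma\pi\dot y\mapsto i]\mid\pi\in\delta\}$ to be inconsistent. But $r\leq\sigma s$ forces that $\dot c$ satisfies this theory.

For the converse, fix $\dot y,\dot c$ and $p'\leq p$. Let $\dot B$ consist of the pairs $\langle s,\dot t\rangle$ such that $\dot t$ has the form $\{\langle\pi_j\dot y,\check\imath_j\rangle^\bullet\mid j<m\}^\bullet$, with $m<\omega$, $\pi_j\in K$ and $i_j<2$, and
$$(\exists\sigma\in K)\ \sigma s\Vdash\sigma\dot t\subseteq\dot c.$$
This is a $K$-name. Let $G$ be generic with $p'\in G$. The set $B=\dot B^G$ contains every finite restriction of $\dot c^G$. Hence the $K$-invariant theory on the orbit which says that every finite restriction of the assignment lies in $B$ is consistent. By $\BPI_K$, it has a model with a $K$-name $\dot\chi$. Choose $q\leq p'$ and $i$ so that $q$ forces both that $\dot\chi$ is such a model and that $\dot\chi(\dot y)=i$.

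Let $s$ extend $\pi q$ for all $\pi\in\delta$, and let $\dot t=\{\langle\pi\dot y,\check\imath\rangle^\bullet\mid\pi\in\delta\}^\bullet$. By symmetry $s\Vdash\dot t\subseteq\dot\chi$, and so $s\Vdash\dot t\in\dot B$. There are then $\langle s',\dot t'\rangle\in\dot B$ and $s''\leq s,s'$ with $s''\Vdash\dot t=\dot t'$. If $\sigma$ witnesses $\langle s',\dot t'\rangle\in\dot B$, then $r=\sigma s''$ forces $\sigma\dot t\subseteq\dot c$. Thus $q$ is homogeneous.
\end{proof}

\begin{corollary}\label{localcor}
For every symmetric system and every generic $G$, $\HS^G\vDash\BPI$ if and only if some $K\in\F$ has the local Ramsey property below some $p\in G$.
\end{corollary}
\begin{proof}
If $\BPI$ holds, then some $p\in G$ forces some $\dot U\in\HS$ to be a fine ultrafilter on $A^{<\omega}$ in the symmetric extension. Apply lemma \ref{fine}(ii) and theorem \ref{local} with $K=\sym(\dot U)$. The converse follows from theorem \ref{local} and lemma \ref{fine}(iii).
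\end{proof}

\begin{corollary}[Ransom, \cite{Ran25}]\label{suff}
The virtual Ramsey property implies $\BPI$.
\end{corollary}
\begin{proof}
Let $K$ belong to the base in definition \ref{vrp}(iii). We show that it has the local Ramsey property below $1$. Given $\dot y,\dot c,p$, put $H=K\cap\sym(\dot y)$, and take $q\leq p$ and $i$ for the coloring $\pi H\mapsto\dot c(\pi\dot y)$. Given $\delta$ and $s$, take $\sigma,r$ from definition \ref{vrp}(ii). The name $\{\langle\tau r,\emptyset\rangle\mid\tau\in H_{\sigma\delta}\}$ is fixed by $H_{\sigma\delta}$ and is forced to be nonempty by $r$, hence by $\sigma s$. So $\tau^{-1}\sigma s$ is compatible with $r$ for some $\tau\in H_{\sigma\delta}$. Since $\tau^{-1}\sigma\pi\dot y=\sigma\pi\dot y$ for $\pi\in\delta$, the shift $\tau^{-1}\sigma$ witnesses homogeneity.
\end{proof}

\section{From $\BPI$ to the Virtual Ramsey Property}
Suppose that $\langle\PP,\G,\F\rangle$ presents $N\vDash\BPI$. Fix a seed $X$ containing $\check0$ and $\check1$. Fix $K\in\F$ and a $K$-name $\dot U$ for a fine ultrafilter on $A^{<\omega}$ in $N$. Call a generic $G$ \emph{good} if $\dot U^G$ is a fine ultrafilter on $A^{<\omega}$ in $\HS^G$, where $A$ is evaluated by $G$. Statements about all good generics can be expressed in $M$ using the forcing relation. Let
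$$\kappa=2^{|\PP|+|X|+\aleph_0},\qquad\theta=\beth_{\kappa^+}.$$

\subsection{A Presentation Over a Linear Order}
We use a poset of definable sets in the style of Vop\v enka, together with a generic enumeration of $A$, as in Grigorieff's analysis of intermediate models \cite{Gri75} (see also \cite{KS26}). The freedom to enlarge the index set was observed for Cohen models in \cite{KS20} and \cite{Ran25}.

By compactness, $M$ has an ordered field $I$ into which the ordinal $\theta+1$ embeds. We use only the order of $I$. Each nonempty open interval contains an increasing $\theta$-sequence. Each increasing map between finite subsets extends, piecewise linearly, to an order automorphism. Let $\G_I$ be the group of order automorphisms, and let $\F_I$ be generated by the pointwise stabilizers $\fix(E)$ of finite sets $E\subseteq I$.

A \emph{relation on} a finite set $E\subseteq I$ is a $K$-name $R$ such that $R^G\subseteq A^E$ for all good $G$. We identify relations that have the same value for all good $G$. A relation is determined by the set of $\langle p,\vec x\rangle\in\PP\times X^E$ such that $\vec x^{\,G}\in R^G$ for all good $G\ni p$. So there are at most $\kappa$ relations on $E$. By lemma \ref{inv}(i), we may specify a relation by defining its value from the values of other relations, or of a family of relations indexed in $M$.

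\begin{definition}
Let $\QQ$ be the set of pairs $q=\langle E_q,R_q\rangle$, where $R_q$ is a relation on $E_q$ and $R_q^G\neq\emptyset$ for some good $G$. Given a good $G$, a partial function $s$ from $I$ to $A$ \emph{satisfies} $q$ if $E_q\subseteq\dom(s)$ and $s\res E_q\in R_q^G$. Put $q'\leq q$ if $E_{q'}\supseteq E_q$ and, for all good $G$, every member of $R^G_{q'}$ satisfies $q$. For $\sigma\in\G_I$, let
$$\sigma q=\langle\sigma E_q,\{s\circ\sigma^{-1}\mid s\in R_q\}\rangle.$$
\end{definition}

Finitely many conditions have a common extension exactly when, for some good $G$, one function satisfies them all. In that case their conjunction is their greatest lower bound.

Let $\mathbb B$ be the set of nonzero elements of the regular open algebra of $\QQ$. We use the same notation for a condition and its image in $\mathbb B$. Since $0,1\in A$, the action of $\G_I$ on $\mathbb B$ is faithful. As usual, $\langle\mathbb B,\G_I,\F_I\rangle$ and $\langle\QQ,\G_I,\F_I\rangle$ present the same models.

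\begin{lemma}\label{dense}
If $\mathcal D\in M$ is dense in $\QQ$ and $G$ is good, then every finite partial function $s$ from $I$ to $A$ has a finite extension that satisfies a member of $\mathcal D$.
\end{lemma}
\begin{proof}
Let $R$ be the relation on $E=\dom(s)$ consisting of the functions with no such extension. If $s\in R^G$, then $\langle E,R\rangle$ is a condition, and it has an extension $q\in\mathcal D$. Take a good $G'$ and $t\in R_q^{G'}$. Then $t\res E\in R^{G'}$, although $t$ satisfies $q$.
\end{proof}

\begin{lemma}\label{presents}
$\langle\QQ,\G_I,\F_I\rangle$ presents $\HS^G$ for every good $G$. In particular, it presents $N$.
\end{lemma}
\begin{proof}
Let $g:I\to A$ be generic over $M[G]$ for the poset of finite partial functions. Each fiber of $g$ is dense in $I$. By lemma \ref{dense}, the filter $G^*=\{q\mid g\text{ satisfies }q\}$ is $\QQ$-generic over $M$. Let $N^*$ be the resulting symmetric extension.

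We first show that $N^*\subseteq\HS^G$. The function $q\mapsto R_q^G$ belongs to $\HS^G$. Let $\dot\nu$ be a hereditarily symmetric $\QQ$-name, and let $s$ be a finite partial function from $I$ to $A$ whose domain supports $\dot\nu$. By recursion in $\HS^G$, define
$$\val(\dot\nu,s)=\{\val(\dot\mu,t)\mid\langle q,\dot\mu\rangle\in\dot\nu,\ t\supseteq s\text{ is finite},\ t\text{ satisfies }q,\ \dom(t)\text{ supports }\dot\mu\}.$$
By induction, $\val(\sigma\dot\nu,s\circ\sigma^{-1})=\val(\dot\nu,s)$ for $\sigma\in\G_I$. We claim, also by induction, that $\val(\dot\nu,s)=\dot\nu^{G^*}$ when $s\subseteq g$. Taking $t\subseteq g$ gives the inclusion $\supseteq$. For the other inclusion, let $q,\dot\mu,t$ be as in the definition. Because the fibers of $g$ are dense, there is a $\sigma\in\fix(\dom(s))$ with $t\circ\sigma^{-1}\subseteq g$. Then $\langle\sigma q,\sigma\dot\mu\rangle\in\dot\nu$ and $\sigma q\in G^*$, so
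$$\val(\dot\mu,t)=\val(\sigma\dot\mu,t\circ\sigma^{-1})=(\sigma\dot\mu)^{G^*}\in\dot\nu^{G^*}.$$

We now show that $\HS^G\subseteq N^*$. For $\dot w,\dot z\in\HS$ and distinct $x,y\in I$, consider the relation on $\{x,y\}$ consisting of those $s$ for which $f_{\dot w}(s(y))$ and $f_{\dot z}(s(x))$ are defined and the first belongs to the second. Let $q(\dot w,y,\dot z,x)$ be the corresponding condition, when it is one. Recursively define
$$\dot\nu(\dot z,x)=\{\langle q(\dot w,y,\dot z,x),\dot\nu(\dot w,y)\rangle\mid\dot w\in\rng(\dot z),\ y\neq x,\ q(\dot w,y,\dot z,x)\in\QQ\}.$$
Then $\sigma\dot\nu(\dot z,x)=\dot\nu(\dot z,\sigma x)$, so these names are hereditarily symmetric. We claim that $\dot\nu(\dot z,x)^{G^*}=f_{\dot z}(g(x))$ whenever the right side is defined. The inclusion $\subseteq$ is immediate by induction. For the other, $f_{\dot z}(g(x))=(\pi\dot z)^G$ for some $\pi\in\G$. Each of its members is $(\pi\dot w)^G$ for some $\dot w\in\rng(\dot z)$, and so is $f_{\dot w}(g(y))$ for some $y\neq x$. Then $q(\dot w,y,\dot z,x)\in G^*$, and the inductive hypothesis applies. Since $\dot z^G\in\rng(f_{\dot z})$ and $g$ is onto, $\dot z^G\in N^*$.
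\end{proof}

\subsection{Verifying the Virtual Ramsey Property}
We use the size of $\theta$ through a standard argument of Morley \cite{Mor65}.

\begin{lemma}\label{morley}
Suppose that each $[\theta]^m$, for $m<\omega$, is colored with at most $\kappa$ colors. There are colors $\gamma_m$ such that for every $m$, there is a $b\in[\theta]^m$ for which each $b'\subseteq b$ has color $\gamma_{|b'|}$.
\end{lemma}
\begin{proof}
We choose $\gamma_m$ recursively so that for every cardinal $\mu<\theta$, some set of size $\mu$ has all its $l$-element subsets colored $\gamma_l$, for all $l\leq m$. Let $\gamma_0$ be the color of $\emptyset$. For the step, let $\kappa\leq\mu<\theta$, and apply the Erd\H{o}s-Rado theorem $\beth_m(\mu)^+\to(\mu^+)^{m+1}_\mu$ \cite{ER56} inside such a set of size $\beth_m(\mu)^+<\theta$. Since $\mathrm{cf}(\theta)>\kappa$, one color $\gamma_{m+1}$ arises for cofinally many $\mu$.
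\end{proof}

\begin{theorem}\label{hasvrp}
$\langle\mathbb B,\G_I,\F_I\rangle$ has the virtual Ramsey property.
\end{theorem}
\begin{proof}
Let $L=\fix(E_0)$, where $E_0\subseteq I$ is finite. Let $H\preceq L$ belong to $\F_I$, let $\dot c$ name a function $L/H\to2$, and let $p$ be a condition, which we may take in $\QQ$. Choose a finite $E\supsetneq E_0$ with $E_p\subseteq E$ and $\fix(E)\preceq H$.

A \emph{frame} is a finite set $D$ with $E_0\subseteq D\subseteq I$, and we write $\|D\|=|D\setminus E_0|$. An \emph{embedding} of frames is an increasing map that fixes $E_0$ pointwise. Let $\Emb(D)$ be the set of embeddings of $E$ into $D$. For $u\in\Emb(D)$, all $\pi\in L$ extending $u$ give the same coset $\pi H$, so we can write $\dot c(u)$ for $\dot c(\pi H)$.

A \emph{pattern} on $D$ is a pair $\langle s,d\rangle$ with $s\in A^D$ and $d:\Emb(D)\to2$. An embedding $v:D'\to D$ pulls patterns back by
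$$v^*\langle s,d\rangle=\langle s\circ v,\ u\mapsto d(v\circ u)\rangle.$$
Let $P(D)$ be the set of patterns $\langle s,d\rangle$ such that some finite extension of $s$ satisfies a condition in $\QQ$ forcing $\dot c\res\Emb(D)=d$. In $M$, we regard $P(D)$ as a finite list of relations on $D$, one for each $d$. Assertions about it are meant to hold for every good $G$. By lemma \ref{dense}, every $s\in A^D$ occurs in a pattern in $P(D)$. If $D'\subseteq D$, restriction maps $P(D)$ into $P(D')$.

\medskip
\emph{Step 1: removing the dependence on position.} We find lists of relations $P^*(D)$ such that
\begin{enumerate}
\item every $s\in A^D$ occurs in a pattern in $P^*(D)$;
\item $v^*[P^*(D)]\subseteq P^*(D')$ for every embedding $v:D'\to D$;
\item for every frame $D$, there is a $\sigma\in L$ with $P^*(\sigma D)=P(\sigma D)$.
\end{enumerate}
For $x\notin E_0$, let $J(x)$ be the interval of $I\setminus E_0$ that contains $x$. For each of the finitely many such intervals $J$, fix an increasing $\iota_J:\theta\to J$. Suppose that $D\setminus E_0=\{x_0<\dots<x_{m-1}\}$ and $b=\{\beta_0<\dots<\beta_{m-1}\}\subseteq\theta$. Let $e_{D,b}$ be the embedding with $e_{D,b}(x_l)=\iota_{J(x_l)}(\beta_l)$, and let $D_b$ be its range.

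In $M$, color $b\in[\theta]^m$ by the function
$$D\mapsto e_{D,b}^*[P(D_b)]\qquad(\|D\|=m).$$
This function is determined by its values on representatives of the finitely many isomorphism types of such frames, so there are at most $\kappa$ colors. Take $\langle\gamma_m\rangle$ from lemma \ref{morley}, and set $P^*(D)=\gamma_{\|D\|}(D)$.

Given $D$, take $b$ of size $\|D\|$ as in that lemma. Then (1) follows from the same property of $P(D_b)$. If $v:D'\to D$ is an embedding, then $e_{D,b}\circ v=e_{D',b'}$ for some $b'\subseteq b$, and (2) follows by restricting from $D_b$ to $D'_{b'}$. Finally, $e_{D_b,b}$ is the identity, so $P^*(D_b)=P(D_b)$. Any $\sigma\in L$ extending $e_{D,b}$ gives (3).

\medskip
\emph{Step 2: a consistent theory.} Work in $\HS^G$, for a good $G$. For $\chi:A^E\to2$ and $s\in A^D$, define $\chi_s:\Emb(D)\to2$ by $\chi_s(u)=\chi(s\circ u)$. The requirement
\begin{equation}\label{req}
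\langle s,\chi_s\rangle\in P^*(D)
\end{equation}
involves finitely many values of $\chi$, so it is expressed by a propositional formula. Let $T$ be the theory on $A^E$ consisting of these formulas, for all frames $D$ and all $s\in A^D$. We claim that $T$ is consistent.

Consider finitely many requirements. All variables in (\ref{req}) extend $s\res E_0$, so requirements with different $s\res E_0$ share no variables. We may therefore assume that each $s$ involved extends the same $s_0\in A^{E_0}$. Let $A_0\subseteq A$ be a nonempty finite set containing their values. Let $m\geq\|E\|$ bound $\|D\|$ for the frames involved, and let $\ell<\omega$ be large.

Form a frame $\hat D$ by adding to $E_0$ distinct points $x(J,\beta,a)\in J$, one for each interval $J$, each $\beta<\ell$ and each $a\in A_0$. Arrange that $x(J,\beta,a)<x(J,\beta',a')$ whenever $\beta<\beta'$. Extend $s_0$ to $\hat s\in A^{\hat D}$ by $\hat s(x(J,\beta,a))=a$. By (1), there is a $\hat d$ with $\langle\hat s,\hat d\rangle\in P^*(\hat D)$.

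Suppose that $s\in A_0^D$ extends $s_0$, that $D\setminus E_0=\{x_0<x_1<\cdots\}$, and that $b=\{\beta_0<\beta_1<\cdots\}\subseteq\ell$ has size $\|D\|$. Define an embedding $v_{s,b}:D\to\hat D$ by
$$v_{s,b}(x_l)=x(J(x_l),\beta_l,s(x_l)).$$
Then $\hat s\circ v_{s,b}=s$. Also, for each $u\in\Emb(D)$ there is a $b'\subseteq b$ with $v_{s,b}\circ u=v_{s\circ u,b'}$.

Color each $b\subseteq\ell$ of size $\|E\|$ by the function $t\mapsto\hat d(v_{t,b})$, where $t\in A_0^E$ extends $s_0$. The number of colors is finite and independent of $\ell$. By Ramsey's theorem, for large $\ell$ there is a homogeneous $B\subseteq\ell$ of size $m$. Let $\chi:A^E\to2$ extend its color. For each of our requirements $\langle D,s\rangle$, choose $b\subseteq B$ of size $\|D\|$. Then
$$\hat d(v_{s,b}\circ u)=\hat d(v_{s\circ u,b'})=\chi(s\circ u)\qquad(u\in\Emb(D)).$$
So $\langle s,\chi_s\rangle=v_{s,b}^*\langle\hat s,\hat d\rangle$, which lies in $P^*(D)$ by (2). This proves the claim.

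The theory $T$ has a $K$-name. By lemma \ref{fine}(i), there is a single $K$-name $\dot\chi$ whose value satisfies every instance of (\ref{req}), for every good $G$.

\medskip
\emph{Step 3: the condition $q$.} Choose $i<2$ so that
$$q=\langle E,\{t\in A^E\mid t\text{ satisfies }p\wedge\dot\chi(t)=i\}\rangle$$
is a condition. Then $q\leq p$. Let $\delta\subseteq L$ be $q$-admissible. Apply (3) to the frame $\bigcup_{\pi\in\delta}\pi E$ to get $\sigma\in L$, and put $D=\bigcup_{\pi\in\sigma\delta}\pi E$, so that $P^*(D)=P(D)$. Let $r$ be the Boolean value of the statement that $\dot c(\pi H)=i$ for all $\pi\in\sigma\delta$.

We claim that every $q'\leq q_{\sigma\delta}$ in $\QQ$ is compatible with $\tau r$ for some $\tau\in\fix(D)$. Take a good $G$ and $t'\in R^G_{q'}$, and let $s=t'\res D$. For $\pi\in\sigma\delta$, the function $s$ satisfies $\pi q$, so $\chi_s(\pi\res E)=i$. By (\ref{req}), $\langle s,\chi_s\rangle\in P(D)$. Hence some finite $t\supseteq s$ satisfies a condition $r'\in\QQ$ that lies below $r$. Choose $\tau\in\fix(D)$ with $\tau[\dom(t)]\cap E_{q'}=D$. Then $t'\cup(t\circ\tau^{-1})$ is a function, and it satisfies both $q'$ and $\tau r'$. This proves the claim. In particular, $r\neq0$.

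Now suppose that $r$ forces a statement about names fixed by $H_{\sigma\delta}$. Since $\fix(D)\preceq H_{\sigma\delta}$, each $\tau r$ with $\tau\in\fix(D)$ forces the same statement. By the claim, no extension of $q_{\sigma\delta}$ forces its negation. Thus $r$ is $H_{\sigma\delta}$-reducible to $q_{\sigma\delta}$.
\end{proof}

\begin{theorem}\label{main}
If $N$ is a symmetric extension of $M\vDash\mathrm{ZFC}$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $N\vDash\BPI$;
\item for every symmetric system and generic $G$ with $N=\HS^G$, some $K\in\F$ has the local Ramsey property below some $p\in G$;
\item some symmetric system presenting $N$ has the virtual Ramsey property.
\end{enumerate}
In (iii), the group can be taken to be the automorphism group of a dense linear order, with the filter given by finite supports.
\end{theorem}
\begin{proof}
Corollary \ref{localcor} gives $(i)\iff(ii)$, and corollary \ref{suff} gives $(iii)\Rightarrow(i)$. Lemma \ref{presents} and theorem \ref{hasvrp} give $(i)\Rightarrow(iii)$.
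\end{proof}

\section{The Generalized Cohen Model $N(I,Q)$: How Large $I$ Must Be}
For an infinite set $I$ and a poset $Q$, let $\PP(I,Q)$ be the poset of finite partial functions from $I$ to $Q$, ordered coordinatewise. The \emph{standard system} for $N(I,Q)$ uses the finitary permutations of $I$, with finite supports. Given an injective tuple $\vec y$ and an injective tuple $\vec\alpha$ disjoint from it, let $\pi_{\vec\alpha}=\prod_j(y_j\ \alpha_j)$. An \emph{$m$-box} is a product of finitely many pairwise disjoint sets of size $m$, called its sides.

The upper bound follows Ransom's adaptation of Harrington's proof. The gain comes from using only finite boxes.

\begin{lemma}\label{box}
Let $\kappa$ be infinite, and let $I_0,\dots,I_{n}$ be disjoint sets with $|I_j|=\kappa^{+(j+1)}$. For every coloring of $\prod_{j\leq n}I_j$ with $\kappa$ colors, one color class contains an $m$-box for every $m<\omega$.
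\end{lemma}
\begin{proof}
For $n=0$, some color class is infinite. For $n>0$, the inductive hypothesis gives a color for the section at each $\alpha\in I_n$, and $\kappa^{+(n+1)}$ many $\alpha$ receive the same color. For each $m$, there are only $\kappa^{+n}$ many $m$-boxes in $\prod_{j<n}I_j$. So $m$ of these sections have a common $m$-box of that color.
\end{proof}

\begin{theorem}\label{upper}
If $Q$ is atomless and $|I|\geq|Q|^{+\omega}$, the standard system for $N(I,Q)$ has the virtual Ramsey property.
\end{theorem}
\begin{proof}
Let $K=\fix(E_0)$, and let $H,\dot c,p$ be given. Choose a finite $E\supsetneq E_0$ containing $\dom(p)$, with $\fix(E)\preceq H$. Enumerate $E$ as $\langle e_l\mid l<|E|\rangle$, and write $E\setminus E_0=\{y_0,\dots,y_n\}$. Since $Q$ is atomless, we may extend $p$ so that $\dom(p)=E$ and the $p(y_j)$ are pairwise incompatible. Choose disjoint $I_j\subseteq I\setminus E$ as in lemma \ref{box}, with $\kappa=|Q|$.

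For $\vec\alpha\in\prod_jI_j$, choose $r_{\vec\alpha}\leq\pi_{\vec\alpha}p$ deciding $\dot c(\pi_{\vec\alpha}H)$. Enumerate its domain without repetition as $\langle\xi_{\vec\alpha}(l)\rangle_l$, so that $\xi_{\vec\alpha}(l)=\pi_{\vec\alpha}(e_l)$ for $l<|E|$. Color $\vec\alpha$ by the decided value and the sequence $\langle r_{\vec\alpha}(\xi_{\vec\alpha}(l))\rangle_l\in Q^{<\omega}$. By lemma \ref{box}, some color $\langle i,\langle w_l\mid l<\ell\rangle\rangle$ occurs on arbitrarily large finite boxes. Define $q\leq p$, with domain $E$, by $q(e_l)=w_l$.

We claim that for each $m$, there is an $m$-box of this color on which the functions $r_{\vec\alpha}$ agree wherever their domains meet (compare \cite[lemma 6.8]{TF95}). We use a theorem of Erd\H{o}s \cite{Erd64}: for fixed dimension, $m$, and $\varepsilon>0$, every subset of density at least $\varepsilon$ in a large enough finite box contains an $m$-box. Take a large box of our color. Give each index $x$ in the domains of its conditions an independent uniform label $\phi(x)<\ell$. Each $\vec\alpha$ satisfies $(\forall l<\ell)\,\phi(\xi_{\vec\alpha}(l))=l$ with probability $\ell^{-\ell}$. So for some $\phi$, these $\vec\alpha$ have density at least $\ell^{-\ell}$, and they contain an $m$-box. On that box, $r_{\vec\alpha}(x)=w_{\phi(x)}$ whenever it is defined. This proves the claim.

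Let $\delta\subseteq K$ be $q$-admissible. The sets $\{\pi y_j\mid\pi\in\delta\}$ avoid $E_0$, and they are pairwise disjoint because the $q(y_j)$ are pairwise incompatible. Choose $\sigma\in K$ that sends them into the respective sides of a $|\delta|$-box given by the claim. Each $\pi\in\sigma\delta$ agrees on $E$ with $\pi_{\vec\alpha}$, where $\vec\alpha=\pi\vec y$ lies in the box. Thus $r=\bigcup_{\pi\in\sigma\delta}r_{\pi\vec y}$ is a condition forcing $\dot c(\pi H)=i$ for all $\pi\in\sigma\delta$.

The restriction of $r$ to $D=\bigcup_{\pi\in\sigma\delta}\pi E$ is $q_{\sigma\delta}$. Every extension of $q_{\sigma\delta}$ is therefore compatible with $\tau r$ for some $\tau\in\fix(D)\preceq H_{\sigma\delta}$. By the symmetry lemma, $r$ is $H_{\sigma\delta}$-reducible to $q_{\sigma\delta}$.
\end{proof}

For the lower bound, we combine Ransom's counterexample for $I=\omega$ with a coloring in the style of Kuratowski and Sierpi\'nski. Lambie-Hanson and Zucker \cite{LZ22} use similar colorings to obtain lower bounds for partition principles drawn from Harrington's proof.

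\begin{lemma}\label{sier}
If $\kappa$ is infinite and $|I|\leq\kappa^{+n}$, there is an $h:[I]^{n+1}\to\kappa$ that takes at least $m$ values on every $m$-box with $n+1$ sides, for every $m<\omega$. Here tuples are identified with their ranges.
\end{lemma}
\begin{proof}
For $n=0$, take an injection. For $n>0$, assume $I=\kappa^{+n}$, and take $h_\beta:[\beta]^n\to\kappa$ for each $\beta\in I$ by induction. Set $h(a)=h_{\max a}(a\setminus\{\max a\})$. Given a box, let $\beta$ be the largest point in any of its sides. Then $h_\beta$ takes at least $m$ values on the product of the other sides.
\end{proof}

\begin{theorem}\label{lower}
Let $\kappa$ be infinite. Let $Q$ be the poset of finite partial functions from $\kappa$ to $2$, or let $\kappa=\omega$ and $Q=2^{<\omega}$. The standard system for $N(I,Q)$ has the virtual Ramsey property if and only if $|I|\geq\kappa^{+\omega}$.
\end{theorem}
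\begin{proof}
By theorem \ref{upper}, it suffices to refute the property when $|I|\leq\kappa^{+n}$. Let $K\in\F$ be arbitrary, with $\fix(E_0)\preceq K$. Choose distinct $y_0,\dots,y_n\notin E_0$, and let $H=\fix(E_0\cup\{y_0,\dots,y_n\})$. Let $\dot a_x$ be the canonical name for the generic function $\kappa\to2$ at the index $x$. With $h$ from lemma \ref{sier}, define
$$\dot c(\pi H)=\dot a_{\pi y_0}(h(\pi\vec y)).$$
Suppose that $q$ and $i$ satisfy definition \ref{vrp}(ii) for $\dot c$ and for some $p$ with domain $\{y_0,\dots,y_n\}$. Let $m>|\dom(q(y_0))|$. Take an $m$-box whose $n+1$ sides avoid $E_0\cup\dom(q)$, and let $\delta$ consist of the $\pi_{\vec\alpha}$ for $\vec\alpha$ in this box. The conditions $\pi_{\vec\alpha}q$ agree wherever their domains meet, so $\delta$ is $q$-admissible. Take the corresponding $\sigma$ and $r$.

The image of the box under $\sigma$ is an $m$-box. So there is a $\pi\in\sigma\delta$ for which $\zeta=h(\pi\vec y)$ lies outside $\dom(q(y_0))$. Now $r\Vdash\dot a_{\pi y_0}(\zeta)=i$, and $H_{\sigma\delta}$ fixes $\dot a_{\pi y_0}$. Hence $q_{\sigma\delta}$ forces the same statement. This is impossible, since $q_{\sigma\delta}(\pi y_0)=q(y_0)$.
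\end{proof}

\section{$\BPI$ in Towers of Generic Enumerations}
Pincus \cite{Pin77a} restores $\mathrm{DC}$ over the Cohen model by repeatedly adding sets of generic enumerations of earlier generics. His formalism differs from that of Holy and Schilhan \cite{HS25a}, and we do not translate between them. We give a direct presentation, with parameters that control what is enumerated at each level, and prove everything that we use about it.

To pass through limit levels, we need more than $\BPI$ at the earlier levels. We carry the principle $\BPI_\G$, for the full group $\G$, through the induction.

\subsection{The Models}
\begin{definition}
A \emph{tower of height $\lambda$} consists of infinite sets $D_\alpha$, for $\alpha<\lambda$, and nonempty sets $L_{\alpha,k}\subseteq\alpha$, for $0<\alpha<\lambda$ and $k\in D_\alpha$. We require that whenever $\beta<\alpha<\lambda$, either $\beta\in L_{\alpha,k}$ for infinitely many $k$, or $\min L_{\alpha,k}>\beta$ for some $k$.
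\end{definition}

Level $\alpha$ will consist of functions on $D_\alpha$ whose value at $k$ comes from a level in $L_{\alpha,k}$. With $D_\alpha=\omega$ and $L_{\alpha,k}=\alpha$, each level consists of enumerations of all earlier generics. Another tower uses enumerations of level $\beta$ at level $\beta+1$, and choice functions at limit levels, where $D_\alpha=\alpha$ and $L_{\alpha,\beta}=\{\beta\}$.

\begin{definition}
An \emph{index of level $\alpha$} is a pair $u\in\{\alpha\}\times\omega$. Let $\PP_\lambda$ consist of the finite partial functions $p$ on pairs $\langle u,k\rangle$, where $u$ has some level $\alpha<\lambda$ and $k\in D_\alpha$, such that $p(u,k)\in2$ if $\alpha=0$ and $p(u,k)\in L_{\alpha,k}\times\omega$ otherwise. The order is reverse inclusion.\footnote{One may also require $k\mapsto p(u,k)$ to be injective when $u$ has positive level. The proofs are unchanged, provided that the members of $Q_\alpha$ below are then taken to be injective for $\alpha>0$.} The group $\G_\lambda$ of finitary level-preserving permutations of $\lambda\times\omega$ acts by $(\pi p)(\pi u,k)=\pi(p(u,k))$, leaving $0$ and $1$ fixed. The filter $\F_\lambda$ is given by finite supports.
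\end{definition}

Fix a generic $G$. Recursively, let $g_u$ be the function on $D_\alpha$ with $g_u(k)=g_{p(u,k)}$ for $p\in G$, where $g_0=0$ and $g_1=1$. The canonical names satisfy $\pi\dot g_u=\dot g_{\pi u}$. Put
$$A_\alpha=\{g_u\mid u\text{ has level }\alpha\},\qquad S_\alpha=\bigcup_{\beta<\alpha}A_\beta.$$
For $\alpha\leq\lambda$, let $N_\alpha$ be the symmetric extension given by $\langle\PP_\alpha,\G_\alpha,\F_\alpha\rangle$ and $G\cap\PP_\alpha$. Thus $N_0=M$, and $N_1$ is the Cohen model when $D_0=\omega$. We say \emph{invariant in $N_\alpha$} for $\G_\alpha$-invariant. A set invariant in $N_\alpha$ is invariant in $N_\lambda$, by the same name.

Let $Q_\alpha$ be the poset of finite partial functions $t$ on $D_\alpha$ with $t(k)\in\bigcup_{\beta\in L_{\alpha,k}}A_\beta$, or with $t(k)\in2$ if $\alpha=0$. Both $Q_\alpha$ and $\langle A_\beta\mid\beta<\alpha\rangle$ are invariant in $N_\alpha$. A tuple $\vec a\in A_\alpha^n$ \emph{extends} $\vec t\in Q_\alpha^n$ if $t_j\subseteq a_j$ for all $j<n$. Part (v) below is the analogue of the continuity lemma of \cite{HL71}.

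\begin{lemma}\label{basic}
Let $\alpha<\lambda$.
\begin{enumerate}[label=(\roman*)]
\item The map $u\mapsto g_u$ is injective, and distinct members of $S_\lambda$ are separated by sets invariant in $N_\lambda$.
\item Each $t\in Q_\alpha$ is contained in infinitely many members of $A_\alpha$.
\item If $g\in A_\alpha$, or if $g$ is a $Q_\alpha$-generic function over $N_\alpha$, then every member of $S_\alpha$ has the form $g(k_1)\cdots(k_r)$.
\item If $Y$ is invariant in $N_\alpha$ and $Z\subseteq Y$ is invariant in $N_\lambda$, then $Z$ is invariant in $N_\alpha$.
\item If $Z\subseteq A_\alpha^n$ is invariant in $N_\lambda$, then each injective $\vec a\in Z$ extends some $\vec t\in Q_\alpha^n$ such that every injective tuple in $A_\alpha^n$ extending $\vec t$ lies in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use induction on the larger level. Let $u\neq v$. If $g_u$ and $g_v$ have the same domain, then by genericity $p(u,k)\neq p(v,k)$ for some $p\in G$ and some $k$. So $g_u(k)\neq g_v(k)$. Members of different levels are separated by a level, and $\{0\},\{1\}$ are invariant. If $u,v$ both have level $\beta$ and an invariant $B$ separates $g_u(k)$ from $g_v(k)$, then $\{a\in A_\beta\mid a(k)\in B\}$ separates $g_u$ from $g_v$.

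(ii) This follows from genericity and (i).

(iii) Let $\beta<\alpha$. If $\beta\in L_{\alpha,k}$ for infinitely many $k$, then $A_\beta\subseteq\rng(g)$ by genericity. Otherwise some $g(k)$ has level strictly between $\beta$ and $\alpha$, and induction applies.

For the last two parts, let $C$ consist of $\alpha\times\omega$ and finitely many indices of level $\alpha$. Let $p\res C$ keep the entries $p(u,k)$ with $u\in C$. Every $\pi\in\fix(C)$ fixes $p\res C$. Given $q\leq p\res C$, some such $\pi$ moves the other indices occurring in $p$ away from those occurring in $q$, and then $\pi p$ is compatible with $q$. So any statement about names fixed by $\fix(C)$ that is forced by $p$ is forced by $p\res C$.

(iv) Take a $\G_\alpha$-name $\dot Y$ and a $\G_\lambda$-name $\dot Z$. By the previous paragraph with $C=\alpha\times\omega$, the $\G_\alpha$-name $\{\langle p,\dot y\rangle\in\PP_\alpha\times\rng(\dot Y)\mid p\Vdash_{\PP_\lambda}\dot y\in\dot Z\}$ has value $Z$.

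(v) Write $a_j=g_{u_j}$, and take $p\in G$ forcing $\langle\dot g_{u_j}\mid j<n\rangle\in\dot Z$. We may assume that $p=p\res C$ for $C=(\alpha\times\omega)\cup\{u_j\mid j<n\}$. Let $t_j$ be the restriction of $a_j$ to those $k$ for which $p(u_j,k)$ is defined. Suppose that $\langle g_{v_j}\mid j<n\rangle\in A_\alpha^n$ is injective and extends $\vec t$. Choose $\pi$ that moves only indices of level $\alpha$, with $\pi u_j=v_j$. Then $\pi p\in G$ by (i), and $\pi p$ forces $\langle\dot g_{v_j}\mid j<n\rangle\in\dot Z$.
\end{proof}

By (i), the names for finite tuples of the $\dot g_u$ form a seed. So lemma \ref{cover} holds in $N_\alpha$ with $A=S_\alpha^{<\omega}$, for each $\alpha\leq\lambda$.

\begin{lemma}\label{wo}
Over $N_\alpha$, the poset $Q_\alpha$ forces $\mathrm{AC}$. For every $\rho$, there is a $Q_\alpha$-name, invariant in $N_\alpha$, for a wellordering of the $V_\rho$ of the extension.
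\end{lemma}
\begin{proof}
In $N_\alpha$, take a set of $Q_\alpha$-names whose values are forced to include all sets of rank below $\rho$. Cover it by the ranges of an invariant sequence of partial functions on $S_\alpha^{<\omega}$. By lemma \ref{basic}(iii), a wellordering of $S_\alpha^{<\omega}$ is uniformly definable from the generic function, $S_\alpha$, and a parameter in $M$. This wellorders the names, and hence their values. The resulting name for a wellordering is definable in $N_\alpha$ from invariant sets.
\end{proof}

\subsection{A Definable Halpern-L\"auchli Theorem}
This subsection is carried out in $\mathrm{ZF}$. Let $Q$ be a poset, and order $Q^n$ coordinatewise. An \emph{array} for $Q^n$ is a family $t=\langle t_b\mid b\in J\rangle$ in $Q$, where $J$ is the disjoint union of finite sets $J_0,\dots,J_{n-1}$. For $\vec b\in\prod_jJ_j$, let $t[\vec b]=\langle t_{b_j}\mid j<n\rangle$. Arrays are ordered entrywise.

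\begin{definition}
A \emph{grid map} for $Q^n$ assigns to each $Z\subseteq Q^n$ an open (downward closed) set $\Phi(Z)\subseteq Q^n$ so that:
\begin{enumerate}[label=(G\arabic*)]
\item $\Phi(Z)\cup\Phi(Q^n\setminus Z)$ is dense;
\item for every finite family $\mathcal Z$ of subsets of $Q^n$ and every array $t$, there is an array $s\leq t$ such that $t[\vec b]\in\Phi(Z)$ implies $s[\vec b]\in Z$, for all $\vec b$ and all $Z\in\mathcal Z$.
\end{enumerate}
\end{definition}

By (G2), the two sets in (G1) are disjoint. Applying (G2) below a single point of either one gives a somewhere dense form of the Halpern-L\"auchli theorem. We need the conclusion for all points at once, and we need $\Phi$ to be definable.

\begin{theorem}\label{grid}
Suppose that $Q$ forces $\mathrm{AC}$. Let $\rho>\omega$ be a limit ordinal above the rank of $Q$, and let $\dot\lhd$ name a wellordering of the $V_\rho$ of the extension. For every $n$, there is a grid map for $Q^n$ definable from $Q$, $\dot\lhd$ and $n$.
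\end{theorem}
\begin{proof}
For $n=0$, take $\Phi(Z)=Z$. Below, we define a grid map $\Phi'$ for $Q\times Q^n$ from $Q$, $\dot\lhd$, and a grid map $\Phi$ for $Q^n$. The construction assumes that $Q$ forces $\check Q^n$ to have a grid map in the extension.

This assumption is harmless. Granting the construction, induction on $n$ in $\mathrm{ZFC}$ shows that every set forcing forces $\check Q^n$ to have a grid map, since a further extension by $Q$ is again a set forcing extension. In particular, $\mathrm{ZFC}$ proves that grid maps exist. Our $Q$ forces $\mathrm{AC}$, so the assumption holds for all $n$, and iterating the construction proves the theorem.

For $Z\subseteq Q\times Q^n$ and $f\in Q$, let $Z_f\subseteq Q^n$ be the section at $f$, and let $Z^c$ be the complement of $Z$. Let $\Omega$ be the set of pairs $\langle f,e\rangle$, where $f\in Q$ and $e=\langle e_j\mid j<n\rangle$ consists of maps $e_j:Q\to Q$ with $e_j(t)\leq t$ for all $t$. Write $e(\vec t)=\langle e_j(t_j)\mid j<n\rangle$.

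Let $g$ be a $Q$-generic filter. Consider the subsets
$$\{\langle f,e\rangle\mid f\leq p\}\quad\text{and}\quad\{\langle f,e\rangle\mid e(\vec t)\in\Phi(Z_f)\cup\Phi((Z^c)_f)\}$$
of $\Omega$, for $p\in g$, $\vec t\in Q^n$, and $Z$ in the ground model. Any finitely many of them have a common point. To find one, first choose $f$. Then start with identity maps and meet the remaining requirements one at a time, lowering the values $e_j(t_j)$ by (G1). Openness preserves the requirements already met.

In the extension, let $\mathcal U$ be the $\lhd$-least ultrafilter on $\Omega$ containing these sets, and let $\Psi$ be the $\lhd$-least grid map for $Q^n$. For $Z$ in the ground model, put
$$Z^*=\{\vec t\in Q^n\mid\{\langle f,e\rangle\mid e(\vec t)\in\Phi(Z_f)\}\in\mathcal U\}.$$
Then $(Z^c)^*=Q^n\setminus Z^*$. Back in the ground model, define
$$\Phi'(Z)=\{\langle p,\vec t\rangle\mid p\Vdash\vec t\in\dot\Psi(\dot Z^*)\}.$$
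This set is open, and (G1) for $\Phi'$ follows from (G1) for $\Psi$.

To verify (G2), fix $\mathcal Z$. An array for $Q\times Q^n$ consists of conditions $p_0,\dots,p_{m-1}$ and an array $t$ for $Q^n$. We construct arrays $t=t^0\geq\dots\geq t^m$ and conditions $f_l\leq p_l$ such that, for all $Z\in\mathcal Z$ and all $\vec b$,
\begin{equation}\label{gridstep}
\langle p_l,t[\vec b]\rangle\in\Phi'(Z)\ \Longrightarrow\ t^{l+1}[\vec b]\in\Phi(Z_{f_l}).
\end{equation}
Given $t^l$, pass to an extension by a generic containing $p_l$. For each pair $Z,\vec b$ satisfying the left side of (\ref{gridstep}), openness gives $t^l[\vec b]\in\Psi(Z^*)$. By (G2) for $\Psi$, there is an $s\leq t^l$ with $s[\vec b]\in Z^*$ for all these pairs. Intersecting finitely many members of $\mathcal U$, we find $\langle f,e\rangle$ with $f\leq p_l$ and $e(s[\vec b])\in\Phi(Z_f)$ for all these pairs. Let $f_l=f$, and let $t^{l+1}_b=e_j(s_b)$ for $b\in J_j$. These finitely many conditions lie in the ground model, and they satisfy (\ref{gridstep}) there.

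By openness, (\ref{gridstep}) remains true with $t^m$ in place of $t^{l+1}$. Apply (G2) for $\Phi$ to $t^m$ and $\{Z_{f_l}\mid Z\in\mathcal Z,\ l<m\}$. The resulting array, together with $f_0,\dots,f_{m-1}$, witnesses (G2) for $\Phi'$.
\end{proof}

\subsection{The Proof of $\BPI$}
\begin{theorem}\label{towerthm}
For every tower, of any height $\lambda$, $\BPI_{\G_\lambda}$ holds. In particular, $N_\lambda\vDash\BPI$.
\end{theorem}
\begin{proof}
We use induction on $\lambda$. The case $\lambda=0$ holds because $M\vDash\mathrm{ZFC}$. For $\lambda>0$, let $T,Y,P$ be invariant in $N_\lambda$ and as in lemma \ref{step}.

A member of $P$ is the value of an invariant function at a tuple from $S_\lambda$. By lemma \ref{basic}(iii), we can write it as $F(\vec a)$, where $F$ is invariant and $\vec a\in A_\alpha^n$ is an injective tuple from a single level $\alpha<\lambda$. By lemma \ref{basic}(i), there are pairwise disjoint invariant sets $B_j\subseteq A_\alpha$ with $a_j\in B_j$. Write $Q=Q_\alpha$, and let
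\begin{align*}
Z&=\{\vec b\in B_0\times\dots\times B_{n-1}\mid F(\vec b)\text{ is defined and lies in }P\},\\
O&=\{\vec t\in Q^n\mid\text{every injective }\vec b\in A_\alpha^n\text{ extending }\vec t\text{ lies in }Z\}.
\end{align*}
The set $O$ is open. By lemma \ref{basic}(iv) and (v), it is nonempty and invariant in $N_\alpha$.

We first pull $T$ back to $N_\alpha$. For finite $W\subseteq O$, call $d:W\to2$ \emph{realizable} if there is an injection $\iota$ from $\{\langle j,t_j\rangle\mid\vec t\in W,\ j<n\}$ into $A_\alpha$, with $t\subseteq\iota(j,t)$, such that
$$T\cup\{[F(\iota\vec t)\mapsto d(\vec t)]\mid\vec t\in W\}$$
is consistent. Here $\iota\vec t=\langle\iota(j,t_j)\mid j<n\rangle$, which lies in $Z$. Restrictions of realizable functions are realizable. Every finite $W\subseteq O$ carries a realizable function, by lemma \ref{basic}(ii) and the consistency of $T$. By lemma \ref{basic}(iv), the set of realizable functions is invariant in $N_\alpha$. The inductive hypothesis now gives a $c:O\to2$, invariant in $N_\alpha$, all of whose finite restrictions are realizable. Extend $c$ by $0$ to $Q^n$.

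By lemma \ref{wo} and theorem \ref{grid}, $N_\alpha$ has an invariant grid map $\Phi$ for $Q^n$. By (G1), there is an $i<2$ for which the open set $O_i=O\cap\Phi(c^{-1}\{i\})$ is nonempty. Then
$$R=\{F(\vec b)\mid\vec b\in A_\alpha^n\text{ is injective and extends a member of }O_i\}$$
is a nonempty subset of $P$, invariant in $N_\lambda$. By lemma \ref{step}, it remains to show that $T\cup\{[y\mapsto i]\mid y\in R\}$ is consistent.

Suppose that $T\cup\{[F(\vec b)\mapsto i]\mid\vec b\in\Delta\}$ is inconsistent, where $\Delta$ is a finite set of tuples as in the definition of $R$. Let $J_j\subseteq B_j$ be the set of their $j$th coordinates. These sets are disjoint; let $J$ be their union. For an injection $\psi:J\to A_\alpha$, consider the property
\begin{equation}\label{bad}
\psi\vec b\in Z\text{ for all }\vec b\in\Delta,\quad\text{and}\quad T\cup\{[F(\psi\vec b)\mapsto i]\mid\vec b\in\Delta\}\text{ is inconsistent}.
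\end{equation}
Once $J$ is enumerated, $\Delta$ is described by a finite set of tuples of integers. So (\ref{bad}) defines an invariant subset of $A_\alpha^{|J|}$, and this subset contains the inclusion map. By lemma \ref{basic}(v), there are $t_b\subseteq b$ in $Q$, for $b\in J$, such that every injection $\psi$ with $t_b\subseteq\psi(b)$ for all $b$ satisfies (\ref{bad}). Enlarge each $t_b$ within $b$ so that the $t_b$ are pairwise incompatible and $t[\vec b]\in O_i$ for all $\vec b\in\Delta$.

After reindexing by integers, $t$ is an array in $N_\alpha$. By (G2), there is an array $s\leq t$ with $c(s[\vec b])=i$ for all $\vec b\in\Delta$. The restriction of $c$ to $\{s[\vec b]\mid\vec b\in\Delta\}\subseteq O$ is realizable, say by $\iota$. Define $\psi(b)=\iota(j,s_b)$ for $b\in J_j$. The $s_b$ are distinct, so $\psi$ is injective, and $t_b\subseteq\psi(b)$. Thus $\psi$ satisfies (\ref{bad}). This contradicts the choice of $\iota$.

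The last assertion of the theorem follows from lemma \ref{fine}(iii).
\end{proof}

In the next corollary, $\mathrm{DC}$ and the failure of choice are due to Pincus \cite{Pin77a}; see also \cite{HS25a}. We include the short proofs for our presentation.

\begin{corollary}
For a tower of height $\omega_1$ with every $D_\alpha$ countable, $N_{\omega_1}\vDash\BPI+\mathrm{DC}+\neg\mathrm{AC}$.
\end{corollary}
\begin{proof}
The poset $\PP_{\omega_1}$ is a finite support product of countable posets, so it preserves $\omega_1$. Let $Y\in N_{\omega_1}$ be a nonempty tree of finite sequences without terminal nodes. Cover it by the ranges of $\langle f_\xi\rangle$, as in lemma \ref{cover}. In $M[G]$, the tree has a branch, and this branch lies in $Y'=Y\cap\bigcup_\xi f_\xi[S_\alpha^{<\omega}]$ for some $\alpha<\omega_1$. By lemma \ref{basic}(iii), $Y'$ is wellorderable in $N_{\omega_1}$. By absoluteness, reverse inclusion on $Y'$ is illfounded there, so $Y$ has a branch in $N_{\omega_1}$. This proves $\mathrm{DC}$.

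Suppose that $\dot f$ is a symmetric name for a choice function on $\langle A_\alpha\mid\alpha<\omega_1\rangle$, with support contained in $\alpha\times\omega$. Let $p$ force that $\dot f$ is a function and $\dot f(\alpha)=\dot g_u$, where $u$ has level $\alpha$. As in lemma \ref{basic}, we may assume that $p=p\res((\alpha\times\omega)\cup\{u\})$. For any other index $v$ of level $\alpha$, the condition $(u\ v)p$ is compatible with $p$ and forces $\dot f(\alpha)=\dot g_v$. This contradicts lemma \ref{basic}(i).
\end{proof}

\section{Future Work and Questions}
\subsection{Future Work}
Pincus also conjectured a combinatorial variant of the Halpern-L\"auchli theorem in connection with his model (see \cite{Ran25}). We have not addressed that statement. Nor does theorem \ref{towerthm} cover the models of higher dependent choice in \cite{HS25b}, whose conditions are infinite. Both are natural tests for the method of section 6.

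\subsection{Questions}
The presentation in section 4 is large, and theorem \ref{lower} gives a lower bound only for the standard systems of particular posets.

\begin{question}
Is the Cohen model presented by a system of cardinality less than $\aleph_\omega$ that has the virtual Ramsey property?
\end{question}

\begin{question}
For which atomless posets $Q$ is the bound $|Q|^{+\omega}$ in theorem \ref{upper} optimal?
\end{question}

\end{document}
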